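# Comparable left $p$-cells in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Property A says that distinct left cells within one two-sided cell are incomparable. It holds for Kazhdan–Lusztig cells, and for the $p$-cells of finite Weyl groups. We show that it fails for the $p$-cells of Kac–Moody Weyl groups, even after discarding finitely many primes. One explicit generalized Cartan matrix violates it at every prime. It also fails at almost all primes for every indecomposable, non-symmetrizable, right-angled matrix with a zero entry. The failure occurs below a product of commuting simple reflections, and we prove that this never happens for a symmetrizable matrix.

**Contents**

1. Introduction
2. The Hecke category and its cells
3. Traces
4. Walks and their operators
5. Non-symmetrizable Cartan matrices
6. Symmetrizable Cartan matrices

## 1. Introduction

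### 1.1. Overview

Let $(W,S)$ be a Coxeter system of finite rank. The Kazhdan–Lusztig basis [KL] determines preorders $\le_L$, $\le_R$, $\le_{LR}$ on $W$, whose equivalence classes are the left, right and two-sided cells. Much of the theory of cells rests on *Property A*:
$$x\le_L y\ \text{ and }\ x\sim_{LR}y\quad\Longrightarrow\quad x\sim_L y.$$
Lusztig [L2] deduced it from positivity and from the boundedness of his $\mathbf a$-function. Positivity is a theorem of Elias and Williamson [EW1]. Boundedness was proven by Belolipetsky [B] for right-angled groups, and by Chen and Hu [CH] in general.

Now let $W$ be the Weyl group of a generalized Cartan matrix $A=(a_{st})$. For each prime $p$ the Hecke algebra has a $p$-canonical basis [JW], and Jensen [J1] began the study of the resulting *$p$-cells* in this generality. He later proved Property A for the $p$-cells of finite Weyl groups [J2], by a Perron–Frobenius argument which needs $W$ to be finite. Recent explicit work, such as that of Miemietz, Roth and Tubbenhauer [MRT], also concerns finite groups.

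This leaves the question of whether Property A holds for arbitrary $A$, or at least for all large $p$ once $A$ is fixed. We show that both answers are negative.

### 1.2. No prime is good

From now on, all cell relations refer to the $p$-canonical basis.

**Theorem 1.1.** *Let $A$ be the matrix*
$$\begin{pmatrix}2&-2&-1&-1&-6\\-2&2&-2&-2&0\\-4&-2&2&0&-1\\-4&-2&0&2&0\\-1&0&-6&0&2\end{pmatrix},$$
*with rows and columns indexed by $s,t,u,u',r$. Property A fails at every prime $p$. More precisely:*

1. *If $p\ge5$, let $n$ be the integer of the form $(p\pm1)/3$, and let $x=uu'(ts)^nuu'$. Then $x<_Luu'$ and $x\sim_Ruu'$.*
2. *If $p\le3$, let $x=surs$. Then $x<_Ls$ and $x\sim_Rs$.*

Part (1) uses only the upper left $4\times4$ block. The theorem implies that, for this matrix, no function on $W$ satisfies the $p$-analogs of Lusztig's properties P4 and P9, whatever the prime.

Call $A$ *right-angled* if $a_{st}a_{ts}\notin\{1,2,3\}$ for all $s,t$. Call a left $p$-cell *minimal* if no other left $p$-cell of its two-sided $p$-cell lies below it. Property A says that all left $p$-cells are minimal.

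**Theorem 1.2.** *Suppose that $A$, or a principal submatrix of $A$, is right-angled, indecomposable, not symmetrizable, and has a zero entry. Then there are commuting $u\neq u'$ in $S$ such that, for all but finitely many $p$, the left $p$-cell of $uu'$ is not minimal.*

The hypothesis on symmetrizability cannot be dropped.

**Theorem 1.3.** *Let $A$ be any symmetrizable generalized Cartan matrix, and let $w_I$ be the product of a set $I$ of commuting simple reflections. For every $p$, the left $p$-cell of $w_I$ is minimal.*

Thus, among indecomposable right-angled matrices with a zero entry, the minimality of these left $p$-cells for large $p$ characterizes symmetrizability. We do not decide whether Property A holds in full for symmetrizable matrices.

### 1.3. Left and right dimensions

A diagram in the Hecke category can be closed up to the left or to the right. For suitable elements $y$ this produces two integers. One decides whether $y\sim_Lw_I$, and the other whether $y\sim_Rw_I$. We need a prime which divides exactly one of them.

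The difficulty is that $y$ must grow with $p$, so one cannot assume that its $p$-canonical and Kazhdan–Lusztig basis elements agree. We keep control by building our objects from two-colored Jones–Wenzl projectors. These were placed inside the Hecke category by Elias [E], and were glued along words in many colors by Elias and Libedinsky [ELi]. The two integers then become matrix coefficients of one word of operators, evaluated for $A$ and for its transpose. When $A$ is not symmetrizable, we show that the two evaluations are independent enough to make one integer vanish modulo $p$ and not the other.

Partial traces and dimensions in Hecke categories of characteristic zero are studied in [ERT]. The reduction of traces by double leaves in Section 6 follows [ELa]. The one-sided splitting behind Theorem 1.1(2) is familiar from type $B_2$ in characteristic $2$, see [JW].

### 1.4. Structure of the paper

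Section 2 is background. Section 3 gives the numerical criterion for $y\sim_Lw_I$. Section 4 introduces the operators and proves Theorem 1.1. Sections 5 and 6 prove Theorems 1.2 and 1.3, and are independent of each other.

## 2. The Hecke category and its cells

### 2.1. The Hecke algebra

The Hecke algebra $\mathbf H$ has standard basis $\{\delta_x\}$ and Kazhdan–Lusztig basis $b_y=\sum_xh_{x,y}\delta_x$. Here $b_s=\delta_s+v$, and $h_{x,y}\in v\mathbb Z[v]$ for $x\ne y$. Let $\mu(x,y)$ be the coefficient of $v$ in $h_{x,y}$. Let $\iota$ be the anti-involution with $\iota(b_y)=b_{y^{-1}}$, and let $\operatorname{Des}(y)$ be the right descent set of $y$.

We use two facts from [KL]. If $t\notin\operatorname{Des}(y)$, then
$$b_yb_t=b_{yt}+\sum_{t\in\operatorname{Des}(z)}\mu(z,y)b_z.\tag{2.1}$$
If $s\in\operatorname{Des}(y)\setminus\operatorname{Des}(z)$, then
$$h_{z,y}=v\,h_{zs,y},\qquad\text{so that }\mu(z,y)=0\text{ unless }z=ys.\tag{2.2}$$

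### 2.2. Diagrammatics

Let $\mathfrak h^*$ be the free $\mathbb Z_p$-module with basis $\{\alpha_s,\varpi_s\}_{s\in S}$. Define coroots by $\partial_s(\alpha_t)=a_{st}$, $\partial_s(\varpi_s)=1$, and $\partial_s(\varpi_t)=0$ for $t\ne s$. Let $R=\operatorname{Sym}(\mathfrak h^*)$, with $\mathfrak h^*$ in degree $2$. We extend $\partial_s$ to the Demazure operator $(1-s)/\alpha_s$ on $R$.

Let $\mathcal H$ be the diagrammatic Hecke category of this realization [EW2]. It is the graded Karoubi envelope of a category of Bott–Samelson objects $B_{s_1}\otimes\cdots\otimes B_{s_l}$, whose morphisms are planar diagrams up to isotopy. It is Krull–Schmidt, with Grothendieck ring $\mathbf H$. We write $\operatorname{End}(X)$ for the graded endomorphism ring, and we ignore shifts when speaking of summands.

The classes of the indecomposables $B_y$ form the $p$-canonical basis. This basis depends only on $A$ and $p$, and has non-negative expansion in the $b_z$; see [JW, J1]. Over $\mathbb Q_p$ the indecomposables $B_y^0$ have class $b_y$, and the only degree zero maps between them are scalar multiples of identities.

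By definition, $x\le_Ly$ if $B_x$ is a summand of $E\otimes B_y$ for some $E$. The other preorders are defined similarly, and inversion exchanges $\le_L$ with $\le_R$. If $s\in\operatorname{Des}(x)$, then $B_x\otimes B_s$ is a sum of shifts of $B_x$. If $x\le_Ly$, then $\operatorname{Des}(y)\subset\operatorname{Des}(x)$.

Each $B_s$ is a Frobenius algebra, with dots as unit and counit and trivalent vertices as multiplication and comultiplication. Let $I\subset S$ consist of $k$ commuting reflections. Then $B_I=\bigotimes_{s\in I}B_s=B_{w_I}$ is also a Frobenius algebra. Its structure maps $\eta,\epsilon$ have degree $k$, and $m,\Delta$ have degree $-k$.

Write $\alpha_I$, $\varpi_I$, $\partial_I$ for the products over $s\in I$. The one-color relations give
$$\epsilon\eta=\alpha_I,\qquad m\circ(\mathrm{id}\otimes f\otimes\mathrm{id})\circ\Delta=\partial_I(f)\,\mathrm{id}\quad(f\in R).\tag{2.3}$$
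The diagrams obtained from the identity by breaking some strands form an $R$-basis of $\operatorname{End}(B_I)$. This ring is therefore non-negatively graded, and equals $\mathbb Z_p$ in degree zero.

### 2.3. Jones–Wenzl projectors

We need the following result from [E, Sections 4, 5 and the Appendix].

Suppose that $a_{st}a_{ts}\ge4$, and let $x$ be an alternating word in $s,t$ with $j+1$ letters. The two-colored quantum numbers $[1],\dots,[j]$ are positive integers, equal to $1,\dots,j$ when $a_{st}=a_{ts}=-2$. *If they are prime to $p$, the Jones–Wenzl projector gives an idempotent on the Bott–Samelson object of $x$, whose image has class $b_x$.*

In each diagram occurring in this idempotent, the two leftmost endpoints lie on one tree, which borders the left region. The same holds on the right. By associativity, the idempotent commutes with trivalent vertices attached to its outer strands from the outside.

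## 3. Traces

### 3.1. The left trace

For $f\in\operatorname{End}(X)$, let $\operatorname{tr}(f)\in R$ be the result of closing all strands to the left. We have $\operatorname{tr}(fg)=\operatorname{tr}(gf)$. Put $\mathfrak t(X)=\operatorname{tr}(\operatorname{End}X)\subset R$. Closing the strands of $E$ first shows that
$$\mathfrak t(Z)\subset\mathfrak t(X)\quad\text{whenever $Z$ is a summand of }E\otimes X.\tag{3.1}$$

Let $\rho$ be the action of $\mathbf H$ on $R$ in which $v$ acts by $1$ and $b_s$ acts by $1-s=\alpha_s\partial_s$.

**Claim 3.1.** *For $g\in R$ placed to the left of $X$, one has $\operatorname{tr}(g\cdot\mathrm{id}_X)=\rho(\iota[X])(g)$.*

*Proof.* Both sides are additive in $X$ and unchanged by shifts, so we may assume that $X$ is a Bott–Samelson object. The left side is then a nest of circles around $g$, and a circle of color $s$ acts by $\alpha_s\partial_s$. ∎

Fix a commuting set $I$ of size $k$, and put $\beta=\eta\epsilon\in\operatorname{End}(B_I)$. For $f\in\operatorname{End}(B_I\otimes M)$ define
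$$\mathsf P(f)=(m\otimes\mathrm{id}_M)\circ(\mathrm{id}_{B_I}\otimes f)\circ(\Delta\otimes\mathrm{id}_M).$$
The operator $\mathsf P$ lowers degrees by $2k$. The cup and cap for $B_I$ are $\Delta\eta$ and $\epsilon m$, so
$$\operatorname{tr}(f)=\operatorname{tr}\big(\mathsf P(f)\circ(\beta\otimes\mathrm{id}_M)\big).\tag{3.2}$$
Taking $M$ trivial, we see that $\mathfrak t(B_I)$ vanishes below degree $2k$. It contains $\operatorname{tr}(\beta)=\alpha_I$.

### 3.2. A criterion

**Definition 3.2.** An object $X$ is an *$I$-model* of $y\in W$ if the following hold.

- $X$ is the image of an idempotent $e$ on $B_I\otimes M\otimes B_I$, the Bott–Samelson object of a reduced expression for $y$.
- The idempotent $e$ commutes with $m$ and $\Delta$, attached from the outside to either copy of $B_I$.
- $[X]=b_y+\sum_z n_zb_z$ with $n_z\in\mathbb N$, where each $z$ which occurs has $k+1$ commuting right descents and $k+1$ commuting left descents.

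When $\rho(h)(\varpi_I)$ is a scalar multiple of $\alpha_I$, we call that scalar $d(h)$.

**Proposition 3.3.** *Let $X$ be an $I$-model of $y$, and put $h=[X]$. Then $d(h)$ and $d(\iota h)$ are defined, and*
$$y\sim_Lw_I\iff p\nmid d(\iota h),\qquad\qquad y\sim_Rw_I\iff p\nmid d(h).$$

*Proof.* By left-right symmetry it suffices to treat $d(\iota h)$. Clearly $y\le_Lw_I$.

Close all strands of $\varpi_Ie$ except those of the last $B_I$, and call the result $\phi\in\operatorname{End}^{2k}(B_I)$. Then $\mathsf P(\phi)$ is a scalar $d$. By (3.2), $\operatorname{tr}(\varpi_Ie)=\operatorname{tr}(\phi)=d\alpha_I$, so $d=d(\iota h)$ by Claim 3.1.

We first show that
$$\mathfrak t(X)^{2k}=\mathbb Z_p\,d\,\alpha_I.\tag{3.3}$$
Over $\mathbb Q_p$ we have $X=B_y^0\oplus X'$, where $X'$ is a sum of objects $B_z^0$. Each of these is a summand of $B_z^0\otimes B_J$ for a commuting set $J$ of size $k+1$. Hence $\mathfrak t(X')^{2k}=0$ by (3.1).

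Let $f\in\operatorname{End}^{2k}(X)$. Since $e$ commutes with $m$ and $\Delta$, we have $\mathsf P(f)\in\operatorname{End}^0(X)$. It acts on $B_y^0$ by a scalar $\lambda$, which lies in $\mathbb Z_p$ because $\operatorname{End}^0(X)$ is a finite $\mathbb Z_p$-algebra. By (2.3), $\mathsf P(\varpi_Ie)=e$. Thus $\mathsf P(f-\lambda\varpi_Ie)$ factors through $X'$. Now (3.2) gives $\operatorname{tr}(f)=\lambda d\alpha_I$, which proves (3.3).

Over $\mathbb Z_p$ write $X=B_y\oplus X''$. Over $\mathbb Q_p$, the object $X''$ is isomorphic to a summand of $X'$, so $\mathfrak t(X'')^{2k}=0$.

If $w_I\le_Ly$, then $\alpha_I\in\mathfrak t(X)$ by (3.1), and $d$ is a unit by (3.3).

Conversely, $\mathsf P(\phi)=d\cdot\mathrm{id}$ factors by construction through an object $E\otimes X$. If $d$ is a unit, then $B_I$ is a summand of $E\otimes B_y$ or of $E\otimes X''$. The second possibility would put $\alpha_I$ in $\mathfrak t(X'')$. So $w_I\le_Ly$. ∎

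**Corollary 3.4.** *If $p$ divides exactly one of $d(h)$ and $d(\iota h)$, then the left $p$-cell of $w_I$ is not minimal.*

*Proof.* After replacing $y$ by $y^{-1}$ if necessary, we have $y<_Lw_I$ and $y\sim_Rw_I$. ∎

## 4. Walks and their operators

In Sections 4 and 5 we take $A$ to be right-angled. Nothing changes if it is a principal submatrix of a larger matrix, since Proposition 3.3 applies in the larger category.

Let $\Gamma$ be the graph on $S$ which joins $s\ne t$ when $q_{st}:=a_{st}a_{ts}\ge4$. Adjacent vertices are never both in $\operatorname{Des}(y)$. If $yt>y$, then $\operatorname{Des}(yt)$ consists of $t$ and those elements of $\operatorname{Des}(y)$ which commute with $t$.

### 4.1. Strings and walks

Fix an edge $\{s,t\}$. We say that $y$ *starts a string* if it is one letter longer than the minimal element $y^-$ of the coset $y\langle s,t\rangle$. Let $y^{(j)}$ be obtained from $y$ by appending $j$ further alternating letters, and let $r$ be the next letter. Then (2.1) and (2.2) give
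$$b_{y^{(j)}}b_r=b_{y^{(j+1)}}+b_{y^{(j-1)}},\tag{4.1}$$
where the last term is omitted for $j=0$.

A *walk* is a sequence $x=(s_0,\dots,s_l)$ in which consecutive vertices are adjacent. It is a reduced expression, and we also write $x$ for its product. Its *segments* $x_1,\dots,x_m$ are its maximal subwalks which use a single edge. Consecutive segments share one letter. Applying (4.1) to each segment in turn gives
$$b_{x_1}\cdots b_{x_m}=(v+v^{-1})^{m-1}b_x.$$

Suppose that the Jones–Wenzl idempotent of each segment exists. Neighboring idempotents act on their shared strand from opposite sides, so they commute by associativity. Let $e_x$ be the product of all of them.

The decomposition $B_s\otimes B_s\cong B_s(1)\oplus B_s(-1)$ commutes with trivalent vertices attached from the outside. Hence $B_{x_1}\otimes\cdots\otimes B_{x_m}$ is a sum of $(v+v^{-1})^{m-1}$ copies of the image of $e_x$. That image therefore has class $b_x$.

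### 4.2. The operators

Let $V$ be the rational span of the simple roots, and let $V_s=\ker\partial_s\subset V$. For adjacent $s,t$ define $T_{st}\colon V_t\to V_s$ by
$$T_{st}(\lambda)=\partial_s(\alpha_t\lambda)=a_{st}\lambda+\partial_s(\lambda)(\alpha_t-a_{st}\alpha_s).$$
Thus $\rho(b_s)(\alpha_t\lambda)=\alpha_sT_{st}(\lambda)$.

Put $\omega_{st}=2\alpha_t-a_{st}\alpha_s\in V_s$, and let $N_{st}$ be the rank one operator $\lambda\mapsto\partial_t(\lambda)\omega_{st}$ on $V_s$. With $q=q_{st}$, direct calculation gives
$$T_{st}T_{ts}=q-(q-1)N_{st},\qquad N_{st}^2=(4-q)N_{st},\qquad N_{st}T_{st}=T_{st}N_{ts}.\tag{4.2}$$
The eigenvalues of $T_{st}T_{ts}$ lie in $\{q,(q-2)^2\}$, so $T_{st}$ is invertible.

For a segment $(s_0,s_1,\dots)=(s,t,\dots)$ with $j$ steps, define $T^{(j)}_{st}$ by
$$T^{(-1)}_{st}=0,\qquad T^{(0)}_{st}=1,\qquad T^{(j+1)}_{st}=T^{(j)}_{st}\,T_{s_js_{j+1}}-T^{(j-1)}_{st}.$$
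For a walk $x$, let $T_x\colon V_{s_l}\to V_{s_0}$ be the product of the operators of its segments. The recursion is the same as (4.1), so
$$\rho(b_x)(f)=\alpha_{s_0}\,T_x(\partial_{s_l}f)\quad\text{whenever }\partial_{s_l}f\in V.\tag{4.3}$$

### 4.3. Proof of Theorem 1.1

Let $p\ge5$ and $I=\{u,u'\}$. Then $n\ge2$ and $2n\le p-1$, so the Jones–Wenzl idempotent for $(ts)^n$ exists. The object $X=B_I\otimes B_{(ts)^n}\otimes B_I$ has class
$$\sum_{z\le(ts)^n}v^{2n-\ell(z)}\,b_{w_I}\delta_zb_{w_I}.$$

The group $\langle s,t,u,u'\rangle$ is the free product of $\langle s,t\rangle$ and $\langle u,u'\rangle$. So lengths add in every term with $z\ne1$. The term with $z=1$ is $v^{2n}(v+v^{-1})^2b_{w_I}$, whose coefficients lie in $v\mathbb Z[v]$. Thus $[X]$ is self-dual and congruent to $\delta_x$ modulo $v$. It equals $b_x$, and $X$ is an $I$-model of $x$.

For $\lambda\in V_s$ we have
$$T^{(2n-1)}_{ts}(\lambda)=-2n\lambda+\partial_t(\lambda)\big(2n^3(\alpha_s+\alpha_t)-n\alpha_s\big).$$
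This is clear for $n=0,1$, and follows in general from $T^{(j+2)}_{ts}=(2-3N_{ts})T^{(j)}_{ts}-T^{(j-2)}_{ts}$. The same formula holds with $s$ and $t$ exchanged.

By (4.3), $d(b_x)=\varphi(T^{(2n-1)}_{ts}\xi)$, where
$$\xi=\partial_s(\alpha_I)=-(\alpha_u+\alpha_{u'}+\alpha_s),\qquad\varphi(\lambda)=\partial_I(\alpha_t\lambda)=-2(\partial_u+\partial_{u'})(\lambda).$$
Here $\partial_t\xi=6$, and $\varphi$ takes the values $-8,16,8$ on $\xi,\alpha_s,\alpha_t$.

For $x^{-1}$ the corresponding data are
$$\xi=-2(\alpha_u+\alpha_{u'}+2\alpha_t),\qquad\varphi=-4(\partial_u+\partial_{u'}).$$
Now $\partial_s\xi=12$, and $\varphi$ takes the values $-32,32,16$ on $\xi,\alpha_s,\alpha_t$. We obtain
$$d(b_x)=16n(18n^2-5),\qquad d(b_{x^{-1}})=128n(9n^2-1).$$
Since $9n^2\equiv1\pmod p$, the second integer is divisible by $p$, while the first is congruent to the unit $-48n$. Proposition 3.3 proves (1).

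For (2), take $I=\{s\}$ and $X=B_s\otimes B_u\otimes B_r\otimes B_s$. Its class is $b_x$ by (4.1). We find
$$d(b_x)=a_{su}a_{ur}a_{rs}=-1,\qquad d(b_{x^{-1}})=a_{sr}a_{ru}a_{us}=-144,$$
and Proposition 3.3 applies again. ∎

## 5. Non-symmetrizable Cartan matrices

Let $A$ be right-angled, indecomposable and not symmetrizable, with a zero entry. Then $\Gamma$ is connected, is not complete, and contains a cycle.

Choose commuting $u\ne u'$ with a common neighbor $t$, and put $I=\{u,u'\}$. We may assume that $u$ has a neighbor other than $t$. Indeed, if $u$ and $u'$ are both leaves, we can replace $u$ by a neighbor of $t$ which is not a leaf.

### 5.1. A supply of models

**Definition 5.1.** A walk from $u$ to $u$ is *admissible* if its first and last segments lie on the edge $\{u,t\}$, one of them having two steps and the other four.

The unequal ends serve to exclude unwanted lower terms. The tool for this is a form of Lusztig's identities for strings [L1, 10.4].

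**Lemma 5.2.** *Let $g$ and $y$ start strings for the same edge, in different cosets. If $g$ and $y^{(j)}$ have the same descent on that edge, then $\mu(g,y^{(j)})=\mu(g^{(j)},y)$.*

*Proof.* For $i,j\ge0$, put $M(i,j)=\mu(g^{(i)},y^{(j)})$ if these two elements have the same descent on the edge, and $M(i,j)=0$ otherwise.

Suppose that their descents differ, and let $r$ be that of $g^{(i)}$. By (2.2), the coefficient of $\delta_{g^{(i)}}$ in $b_{y^{(j)}}b_r$ is
$$h_{g^{(i)}r,\,y^{(j)}}+h_{g^{(i+1)},\,y^{(j)}}.$$
For $i=0$ the first term is divisible by $v^2$, by (2.2) and because the cosets differ. Comparing coefficients of $v$ with (4.1) gives
$$M(i,j+1)+M(i,j-1)=M(i+1,j)+M(i-1,j),$$
where terms with index $-1$ are omitted. When the descents agree, both sides are zero.

Thus $M$ commutes with the adjacency matrix $J$ of the half-line $\mathbb N$. The $j$-th basis vector is obtained from the $0$-th by applying a polynomial in the symmetric matrix $J$. Hence $M(0,j)=M(j,0)$. ∎

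**Proposition 5.3.** *Let $x$ be admissible, and suppose that $e_x$ exists. Then $B_{u'}\otimes\operatorname{Im}(e_x)\otimes B_{u'}$ is an $I$-model of $u'xu'$.*

*Proof.* The first two conditions of Definition 3.2 follow from Sections 2.3 and 4.1. It remains to expand $b_{u'}b_xb_{u'}$.

Write $x=(s_0,\dots,s_l)$. For $i\ge1$, the only descent of $w_Is_1\cdots s_i$ is $s_i$. So (4.1) applies along each segment, starting from $w_I$ just as it does from $u$. This gives $b_{u'}b_x=b_{u'x}$.

By (2.1), the lower terms of $b_{u'x}b_{u'}$ are the $\mu(z,u'x)b_z$ with $u'\in\operatorname{Des}(z)$. Those which occur also have $u\in\operatorname{Des}(z)$, by (2.2) and since $\operatorname{Des}(u'xu)=\{t\}$. We will show that $\mu(z,u'x)=0$ when $\operatorname{Des}(z)=I$. Every lower term then has at least three right descents, and they commute. Reversing the walk gives the same statement for left descents.

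So let $\operatorname{Des}(z)=I$. Put
$$y_i=w_Is_1\cdots s_i,\qquad g_i=zs_{l-1}s_{l-2}\cdots s_i,$$
so that $y_l=u'x$ and $g_l=z$. For $i<l$ the only descent of $g_i$ is $s_i$.

Consider a segment running from $s_i$ to $s_{i'}$. Both $y_i$ and $g_{i'}$ start strings for its edge. We claim that the minimal elements $y_i^-$ and $g_{i'}^-$ of their cosets differ.

- For the first segment, $y_i^-=u'$ is shorter than $g_{i'}^-$.
- For the last segment, $g_{i'}^-=zu$ has the descent $u'$. The only descent of $y_i^-$ is $s_{i-1}$, which is adjacent to $s_i=u$ and so is not $u'$.
- For any other segment, suppose that $w_Is_1\cdots s_{i-1}=zs_{l-1}\cdots s_{i'+1}$. Remove the unique descent from both sides repeatedly, until the descent set becomes $I$. This shows that $i=l-i'$, and that $s_j=s_{l-j}$ for $j<i$. One end segment has four steps, so $i\ge4$ and $s_3=s_{l-3}$. But exactly one of these two letters is $t$, a contradiction.

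Lemma 5.2 now gives $\mu(g_{i'},y_{i'})=\mu(g_i,y_i)$ for each segment. Therefore $\mu(z,u'x)=\mu(g_0,w_I)$, which vanishes because $g_0$ is longer than $w_I$. ∎

### 5.2. Transposing the matrix

A superscript $\vee$ denotes the construction of Section 4.2 for the transpose of $A$. Pair $V^\vee$ with $V$ by $\langle\alpha_s^\vee,\alpha_t\rangle=a_{st}$. For $\nu\in V_s^\vee$ and $\lambda\in V_t$,
$$\langle\nu,T_{st}\lambda\rangle=a_{st}\langle\nu,\lambda\rangle+\langle\nu,\alpha_t\rangle\,\partial_s(\lambda)=\langle T^\vee_{ts}\nu,\lambda\rangle.$$
So $T_x^\vee$ is adjoint to $T_{x^{-1}}$. For $h=b_{u'}b_xb_{u'}$ with $x$ admissible, (4.3) yields
$$d(h)=\partial_{u'}(T_x\alpha_{u'}),\qquad d(\iota h)=\partial^\vee_{u'}(T^\vee_x\alpha^\vee_{u'}).\tag{5.1}$$

For a cycle $0,1,\dots,n-1$ in $\Gamma$, put
$$P=a_{01}a_{12}\cdots a_{n-1,0},\qquad Q=a_{10}a_{21}\cdots a_{0,n-1}.$$
Since $A$ is not symmetrizable, some cycle has $P\ne Q$ [K, Exercise 2.1]. Fix a shortest one. It has no chord, because a chord would split it into two shorter cycles whose ratios $P/Q$ multiply to its own.

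Choose a closed walk $c$ at the vertex $0$ which begins with two turns around this cycle, visits every vertex of $\Gamma$, and ends with one more turn. Let $c_1,c_2,\dots$ be its segments. If $c_i$ begins with the step $(s,s')$, put
$$N_i=(T_{c_1}\cdots T_{c_{i-1}})\,N_{ss'}\,(T_{c_1}\cdots T_{c_{i-1}})^{-1}\in\operatorname{End}(V_0).$$
The inverses exist by the next claim. Let $c[i]$ be the walk $c$ with its $i$-th segment lengthened by two steps.

**Claim 5.4.** *All the operators $T^{(j)}_{ss'}$ with $j\ge0$ are invertible. There are non-zero rationals $\kappa_i,\theta_i$, the same for $A$ and its transpose, such that*
$$T_{c[i]}=\kappa_i(1+\theta_iN_i)T_c.$$
*The operator $1+\theta_iN_i$ is either unipotent or has an eigenvalue greater than $1$.*

*Proof.* Put $\Theta=T_{ss'}T_{s's}$. The recursion gives $T^{(j+2)}_{ss'}=\psi_j(\Theta)T^{(j)}_{ss'}$, where
$$\psi_0=\zeta-1,\qquad\psi_1=\zeta-2,\qquad\psi_{j+2}=\zeta-2-1/\psi_j.$$
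By induction, $\psi_j(\zeta)\ge1$ and $\psi_j'(\zeta)>0$ for $\zeta\ge4$. The eigenvalues of $\Theta$ are at least $4$, so invertibility follows.

By (4.2), $\psi_j(\Theta)=\psi_j(q)(1+\theta N_{ss'})$, where $\theta$ depends only on $j$ and $q$. If $q>4$, the second factor has the eigenvalue $\psi_j((q-2)^2)/\psi_j(q)>1$. If $q=4$, it is unipotent, and $\theta=-3\psi_j'(4)/\psi_j(4)\ne0$. ∎

Let $Z=\bigcap_sV_s$ and $U=V_0/Z$. The operators $T_x$ act on $Z$ by scalars, and the $N_i$ kill $Z$. The pairing between $U^\vee$ and $U$ is perfect. Both spaces have dimension $\operatorname{rank}A-1$. This is at least $2$, since the principal minor on $u,t,u'$ is $2(4-q_{ut}-q_{u't})\ne0$.

**Claim 5.5.** *The $N_i$ act irreducibly on $U\otimes\mathbb C$, by operators of rank one. The same holds for the transpose.*

*Proof.* Write $N_i=\omega_i\otimes\varphi_i$. By (4.2), $N_i$ and $N_{i+1}$ are simultaneously conjugate to $N_{sr}$ and $N_{sr'}$, for distinct neighbors $r,r'$ of some vertex $s$. We have
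$$\partial_r(\omega_{sr'})=2a_{rr'}-a_{rs}a_{sr'}<0.$$
So both $\varphi_i(\omega_{i+1})$ and $\varphi_{i+1}(\omega_i)$ are non-zero.

The operator of a segment on the edge $\{s,s'\}$ acts on $V_s\cap V_{s'}$ by a non-zero scalar. Following $c$ one segment at a time, we find that a vector killed by all the $\varphi_i$ lies in every $V_s$, hence in $Z$.

Dually, $\langle\nu,\omega_{ss'}\rangle=2\partial^\vee_{s'}(\nu)$ for $\nu\in V^\vee_s$. The same induction, using adjointness, shows that a vector of $V_0^\vee$ orthogonal to all the $\omega_i$ lies in $Z^\vee$. So the $\omega_i$ span $U$.

A non-zero invariant subspace therefore contains some $\omega_i$, then all of them, and so is everything. ∎

### 5.3. Detecting the cycle

**Lemma 5.6.** *For some $j$, the traces of the linear operators $N_1N_j$ and $N_1^\vee N_j^\vee$ differ.*

*Proof.* Put $E_i=T_{i,i+1}/a_{i,i+1}$ and $\gamma_i=\alpha_{i+1}-a_{i,i+1}\alpha_i$. Then
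$$E_i(\lambda)=\lambda+\frac{\partial_i\lambda}{a_{i,i+1}}\gamma_i,\qquad E_i^{-1}(\lambda)=\lambda+\frac{\partial_{i+1}\lambda}{q_{i,i+1}-2}\gamma_i.$$
Transposing $A$ fixes each $q_{ss'}$ and exchanges $P$ with $Q$.

*The case $n\ge4$.* Take $j=n-1$ and $E=E_1\cdots E_{n-3}$. The trace of $N_1N_j$ is
$$\partial_0(E\,\omega_{n-2,n-1})\cdot\partial_{n-1}(E^{-1}\omega_{10}).$$
As the cycle has no chord, each $E_i$ creates a coefficient of $\alpha_i$ equal to $-a_{i,i+1}$ times the previous coefficient of $\alpha_{i+1}$. Likewise, each $E_i^{-1}$ creates a coefficient of $\alpha_{i+1}$ equal to $a_{i+1,i}/(q_{i,i+1}-2)$ times the previous coefficient of $\alpha_i$.

Put $q=q_{n-1,0}$ and $\Pi=\prod_{i=1}^{n-3}(q_{i,i+1}-2)\ge2$. The two factors are
$$\frac{2q+(-1)^nP}{a_{n-1,0}}\qquad\text{and}\qquad\frac{2q-Q/\Pi}{a_{0,n-1}}.$$
The two traces therefore differ by $2(P-Q)\big((-1)^n+1/\Pi\big)\ne0$.

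*The case $n=3$.* Take $j=3$, and put $q=q_{12}$ and $\sigma=2q_{01}+2q_{02}$. The trace is
$$\partial_0(E_1\omega_{20})\cdot\partial_0(E_1^{-1}\omega_{10})=\Big(4-\sigma+P+\frac{2Q}q\Big)\cdot\frac{4q-8+\sigma-2P-Q}{q-2}.$$
The two traces differ by
$$\frac{P-Q}{q-2}\Big[(\sigma-4)+(\sigma+4q-8)\Big(1-\frac2q\Big)-\Big(2-\frac2q\Big)(P+Q)\Big].$$
Since $P,Q<0$, the bracket is positive. ∎

### 5.4. Independence

We quote two classical theorems.

- (Cartan; see [GQS].) If a complex Lie algebra $\mathfrak g\subset\mathfrak{gl}(U)$ acts irreducibly and contains an operator of rank one, then $[\mathfrak g,\mathfrak g]$ is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$.
- (Nori [N, Theorem 5.1].) Let $\Lambda\subset GL_N(\mathbb Q)$ be finitely generated, with Zariski closure $G$. For almost all $p$, the reduction of $\Lambda$ modulo $p$ contains all elements of order $p$ in $G(\mathbb F_p)$.

Let $\Lambda\subset GL(U)\times GL(U^\vee)$ be generated by the pairs $(1+\theta_iN_i,\,1+\theta_iN_i^\vee)$.

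**Proposition 5.7.** *The Zariski closure $G$ of $\Lambda$ contains a product $K\times K^\vee$, where $K$ is $SL(U)$ or a symplectic group $Sp(U)$ defined over $\mathbb Q$, and similarly for $K^\vee$.*

*Proof.* By Claim 5.4, the $i$-th generator has infinite order. It is therefore dense in the connected one-dimensional group of invertible pairs $(1+\theta N_i,1+\theta N_i^\vee)$. So $(N_i,N_i^\vee)\in\operatorname{Lie}G$.

Let $\bar N_i$ be the traceless part of $N_i$ on $U$. By Claim 5.5 and Cartan's theorem, the $\bar N_i$ generate a simple Lie algebra $\mathfrak k$, which is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$. Define $\mathfrak k^\vee$ in the same way. Both are defined over $\mathbb Q$.

By Goursat's lemma, the pairs $(\bar N_i,\bar N_i^\vee)$ generate either $\mathfrak k\oplus\mathfrak k^\vee$ or the graph of an isomorphism. In the second case the two algebras are of the same kind, since $\dim U=\dim U^\vee$. Their trace forms are then the same multiple of their Killing forms, so the isomorphism preserves trace forms. As $N_i$ and $N_i^\vee$ have equal traces, so do $N_1N_j$ and $N_1^\vee N_j^\vee$ for all $j$. This contradicts Lemma 5.6.

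So the first case holds. Taking commutators removes the scalars, and gives $\mathfrak k\oplus\mathfrak k^\vee\subset\operatorname{Lie}G$. ∎

### 5.5. Proof of Theorem 1.2

Choose a walk $a$ from $u$ to $0$ whose first segment is $(u,t,u)$ and whose last step is $(n-1,0)$. Choose a walk $a'$ from $0$ to $u$ whose first step is $(0,1)$ and whose last segment is $(u,t,u,t,u)$. These exist because $u$ is not a leaf.

Let $\Sigma$ be the set of concatenations of copies of $c$ and the $c[i]$. No segments merge at the junctions. For $x\in\Sigma$, the walk $axa'$ is admissible, and the lengths of its segments are bounded independently of $x$. So, outside one finite set of primes, Proposition 5.3 provides an $I$-model for every $x\in\Sigma$.

By (5.1), the two integers attached to this model are
$$\varphi(T_x\xi)\quad\text{and}\quad\varphi^\vee(T_x^\vee\xi^\vee),\qquad\text{where }\xi=T_{a'}\alpha_{u'},\quad\varphi=\partial_{u'}\circ T_a.$$
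Here $\xi$ is non-zero in $U$, and $\varphi$ is a non-zero functional on $U$. The same holds for the transpose.

Fix bases of $U$ and $U^\vee$. Discard the finitely many primes at which one of $T_c$, $T_{c[i]}$, $\kappa_i$ or their transposed versions fails to reduce to an invertible element. Also discard those at which one of $\xi,\varphi,\xi^\vee,\varphi^\vee$ fails to have non-zero reduction.

The reductions of the pairs $(T_x,T_x^\vee)$, for $x\in\Sigma$, form a subsemigroup of a finite group, hence a group. By Claim 5.4, this group contains each element of the reduction of $\Lambda$, up to a non-zero scalar. Special linear and symplectic groups over $\mathbb F_p$ are generated by elements of order $p$. So, by Proposition 5.7 and Nori's theorem, for almost all $p$ the group contains each element of $K(\mathbb F_p)\times K^\vee(\mathbb F_p)$ up to a non-zero scalar.

Each factor acts transitively on the non-zero vectors of a space of dimension at least $2$. We can therefore choose $x\in\Sigma$ with
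$$\varphi(T_x\xi)\equiv0,\qquad\varphi^\vee(T^\vee_x\xi^\vee)\not\equiv0\pmod p.$$
Corollary 3.4 finishes the proof. ∎

## 6. Symmetrizable Cartan matrices

In this section $A$ need not be right-angled. Suppose that $\varepsilon_sa_{st}=\varepsilon_ta_{ts}$ for positive integers $\varepsilon_s$.

### 6.1. A spherical trace

Define a symmetric form on $\mathfrak h^*$ by $(\alpha_s,\lambda)=\varepsilon_s\partial_s(\lambda)$ and $(\varpi_s,\varpi_t)=0$. It is $W$-invariant.

Let $\mathbb E\colon R\to\mathbb Z_p$ be the corresponding Gaussian expectation. It sends a product of linear forms to the sum, over all perfect matchings of the factors, of the product of the pairings. The functional $\mathbb E$ is $W$-invariant.

Let $\operatorname{tr}'$ denote the trace obtained by closing strands to the right.

**Lemma 6.1.** *For every endomorphism $f$ in $\mathcal H$, one has $\mathbb E(\operatorname{tr}f)=\mathbb E(\operatorname{tr}'f)$.*

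*Proof.* We may assume that $f$ is an endomorphism of a Bott–Samelson object, and we induct on its length. The empty word is trivial.

By the double leaves basis [EW2], $f$ is a sum of a map $g\cdot\mathrm{id}$ with $g\in R$ and of maps which factor through shorter words. The latter are handled by induction, since both traces are cyclic.

For a non-empty word, $\operatorname{tr}(g\cdot\mathrm{id})$ lies in the image of some $1-s$, so it is killed by $\mathbb E$. The diagram $\operatorname{tr}'(g\cdot\mathrm{id})$ contains an empty circle, so it is zero. ∎

Write $\tau(f)$ for the common value. It is unchanged by partial traces on either side. Hence, in each degree $j$,
$$\tau(\operatorname{End}^jB_y)\subset\tau(\operatorname{End}^jB_x)\quad\text{whenever }y\le_{LR}x.\tag{6.1}$$

### 6.2. Proof of Theorem 1.3

Let $k=|I|$, and suppose that $x\le_Lw_I\le_{LR}x$. Let $\mathfrak a\subset\operatorname{End}(B_I)$ consist of the maps which factor through some object $E\otimes B_x$. We must show that $\mathrm{id}\in\mathfrak a$.

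The object $B_x$ is a summand of some $E\otimes B_I$. Given an endomorphism of $B_x$, extend it by zero and close the strands of $E$. The result lies in $\mathfrak a$ and has the same value of $\tau$. Together with (6.1), this gives
$$\tau(\mathfrak a^{4k})=\tau(\operatorname{End}^{4k}B_I).\tag{6.2}$$

A broken strand of color $s$ equals $\varpi_s\cdot\mathrm{id}-\mathrm{id}\cdot s(\varpi_s)$, and both polynomials slide through the other strands of $B_I$. So $\operatorname{End}(B_I)$ is spanned by the maps $f\cdot\mathrm{id}\cdot g$ with $f,g\in R$. Averaging over the group generated by $I$, we find
$$\tau(f\cdot\mathrm{id}\cdot g)=\mathbb E\big(\alpha_I\,\partial_I(f)\,g\big)=2^{-k}\,\mathbb E\big(\alpha_I^2\,\partial_I(f)\,\partial_I(g)\big).$$

Let $\mathsf P'$ be the mirror image of the operator $\mathsf P$. By (2.3), $\mathsf P'\mathsf P$ sends $f\cdot\mathrm{id}\cdot g$ to $\partial_I(f)\partial_I(g)\,\mathrm{id}$. In degree $4k$ this is a scalar. Since $\mathbb E(\alpha_I^2)=\prod_{s\in I}2\varepsilon_s$, we have
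$$\tau=\Big(\prod_{s\in I}\varepsilon_s\Big)\,\mathsf P'\mathsf P\qquad\text{on }\operatorname{End}^{4k}(B_I).$$
Taking $f=g=\varpi_I$ and using (6.2), we obtain $\phi\in\mathfrak a$ with $\mathsf P'\mathsf P(\phi)=\mathrm{id}$.

Clearly $\mathsf P$ preserves $\mathfrak a$. So does $\mathsf P'$, because $I\subset\operatorname{Des}(x)$ and hence $B_x\otimes B_I$ is a sum of shifts of $B_x$. Thus $\mathrm{id}\in\mathfrak a$, and $w_I\le_Lx$. ∎
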